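\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examp}[theorem]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\liet}{\mathfrak t}
\newcommand{\cT}{\mathcal T}
\newcommand{\Lef}{\operatorname{Lef}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title[Casson invariants and quasi-Hamiltonian reduced spaces]{Casson Invariants and Lagrangian Intersections in Quasi-Hamiltonian Reduced Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The formulas of \cite{AMW,JS} compute pairings of characteristic classes on the reduced spaces of a quasi-Hamiltonian $G$-space $M$. We compute the intersection numbers of the Lagrangian correspondences that three-manifolds define between such reduced spaces. These numbers count flat connections on the complement of a homologically primitive knot in a closed three-manifold $Y$, with boundary condition $M$. For every compact simply connected group $G$ and every compact $M$ which excludes reducible solutions, we give a formula in terms of the Alexander polynomial of $Y$ and the fixed point sets of subtori in $M$. When $b_1(Y)\ge2$ the number is $\pm\chi(M)\lambda_L(Y)^{\operatorname{rank}G}$, where $\lambda_L$ is Lescop's invariant. This is a counterpart, for all such $G$ and $M$, of a formula predicted by Mari\~no and Moore for $SU(n)$.
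\end{abstract}

\maketitle

\section{Introduction}

Jeffrey and Kirwan \cite{JK} computed the cohomology pairings on the smooth moduli spaces of projectively flat $SU(n)$ connections over a surface. Alekseev, Meinrenken and Woodward \cite{AMW} and Jeffrey and Song \cite{JS} replaced $SU(n)$ by a general compact group $G$, and the moduli space by the reduced space of a general quasi-Hamiltonian $G$-space $M$. Gauge theory attaches a second kind of intersection number to these spaces. A three-manifold cut along surfaces determines Lagrangian correspondences, whose intersection number is a Casson invariant. Our aim is to compute it for general $G$ and $M$.

For $G=SU(n)$ with central holonomy, this was done by Frohman \cite{Fr} for fibred knots and by Frohman and Nicas \cite{FN2} for homologically trivial knots in rational homology spheres. See also \cite{Bo,BN,Do}. In our terms these results concern $b_1(Y)=1$. For $b_1(Y)\ge2$ and $SU(2)$, the count is known to be Lescop's invariant $\lambda_L(Y)$ \cite{Le,Po}. Mari\~no and Moore \cite{MM} argued from Donaldson--Witten theory that the $SU(n)$ invariant should be proportional to $\lambda_L(Y)^{n-1}$.

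Let $G$ be simply connected of rank $r$, and let $K\subset Y$ be a knot which is primitive in homology modulo torsion. We define a number $\lambda(Y,K;M)$ and prove three things about it. First, it is a homogeneous polynomial of degree $r$ in the coefficients of the Alexander polynomial of $Y$. Second, this polynomial is given explicitly by the way the maximal torus acts on $M$ (Theorem \ref{t:main}). Third,
\begin{equation}\label{e:intro}
\lambda(Y,K;M)=\pm\,\chi(M)\,\lambda_L(Y)^{r}\qquad\text{if }b_1(Y)\ge2
\end{equation}
(Theorem \ref{t:mm}). Thus $G$ enters only through its rank, and $M$ only through its Euler characteristic. A feature of quasi-Hamiltonian spaces emphasized in \cite{JS} is that proper subtori contribute to the localization formula. They contribute to our formula too, but only when $b_1(Y)=1$.

We have no result for $b_1(Y)=0$, where reducible connections cannot be avoided. Our invariant is a finite-dimensional intersection number, and we do not prove that it is the Euler characteristic of the instanton homology groups of \cite{KM}.

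The rest of Section 1 fixes notation. Section 2 constructs the invariant, and Section 3 reduces its computation to the case of mapping tori. Section 4 treats conjugacy classes by the method of Atiyah and Bott, and Section 5 treats general $M$. In Section 6 we deduce (\ref{e:intro}). Section 7 contains examples.

\subsection{Group-valued moment maps}

Throughout, $G$ is compact, connected and simply connected, with maximal torus $T$ of dimension $r\ge1$ and Weyl group $W$. The kernel of $\exp:\liet\to T$ is the coroot lattice. Cohomology has complex coefficients. A \emph{Levi subgroup} $L$ is the centralizer of a torus, and $L'$ denotes its commutator subgroup. We use three standard facts: the centralizer $G_c$ of any $c\in G$ is connected; $L'$ is simply connected; and every element of $L'$ is a commutator \cite{Go}.

Let $M$ be a compact quasi-Hamiltonian $G$-space with moment map $\Phi:M\to G$ \cite{AMM}. Let $\Sigma_g$ be a surface of genus $g$ with one boundary circle, and put
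\[
R_g=\operatorname{Hom}(\pi_1\Sigma_g,G)=G^{2g},\qquad
\mu_g(u_1,v_1,\dots,u_g,v_g)=\prod_j[u_j,v_j].
\]
By \cite{AMM}, $M\times R_g$ is quasi-Hamiltonian with moment map $\Phi\cdot\mu_g$, and a moment map is a submersion exactly at the points with finite stabilizer. Set
\[
Z_g=\{(m,x)\in M\times R_g:\Phi(m)\mu_g(x)=e\},\qquad X_g=Z_g/G .
\]

\begin{defn}
We call $M$ \emph{admissible} if $\Phi(m)\notin L'$ whenever $m$ is fixed by a circle with centralizer $L$. An element $c\in G$ is \emph{generic} if $c\notin L'$ for every Levi subgroup $L\ne G$.
\end{defn}

If a circle with centralizer $L$ fixes $x\in R_g$, then $\mu_g(x)\in L'$. So for admissible $M$ the action on each $Z_g$ is locally free, and $X_g$ is a compact symplectic orbifold. Conversely, $M$ is admissible if the action on $Z_1$ is locally free. A conjugacy class is admissible exactly when its elements are generic. By Sard's theorem, any $M$ becomes admissible after fusion with almost any conjugacy class. \emph{From now on $M$ is admissible.}

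The mapping class group $\Gamma_g$ of $\Sigma_g$ acts on $R_g$, commuting with $G$ and preserving $\mu_g$. Its image in the automorphism group of $H_g=H_1(\Sigma_g;\CC)$ is $Sp(2g,\ZZ)$, which is Zariski dense in $Sp(2g,\CC)$.

\subsection{Lefschetz numbers}

Let $f$ be a homeomorphism of a compact space $X$, and write $\Lef(f,X)$ for its Lefschetz number. In the next two statements all spaces, maps and actions are subanalytic.

If $q:X\to B$ satisfies $q\circ f=q$, then
\begin{equation}\label{e:fubini}
\Lef(f,X)=\int_B\Lef(f,q^{-1}(b))\,d\chi(b).
\end{equation}
The integral is with respect to the Euler characteristic \cite{Vi}: it is the sum of the values on the open simplices $\sigma$ of a suitable triangulation, with signs $(-1)^{\dim\sigma}$. The formula follows from the Leray spectral sequence.

If $f$ commutes with the action of a torus $T$, then
\begin{equation}\label{e:loc}
\Lef(f,X)=\Lef(f,X^T).
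\end{equation}
Indeed some circle acts locally freely on $X\setminus X^T$, and the Gysin sequence shows that this set contributes zero.

\section{Construction}

Let $Y$ be a closed connected oriented three-manifold, $K\subset Y$ a knot, and $\theta\in H^1(Y;\ZZ)$ a class with $\theta(K)=1$. After adding tubes, we may represent $\theta$ by a connected surface of genus $g\ge1$ meeting $K$ once. Remove a neighbourhood of $K$ and cut along the surface. The result is a connected cobordism $V$ from $\Sigma_g$ to itself, which is a product along the boundary. It is built by attaching $s$ one-handles, applying some $\phi\in\Gamma_h$ where $h=g+s$, and attaching $s$ two-handles.

Define submanifolds of $R_h$ by
\[
C=\{v_j=e\text{ for }j>g\},\qquad C'=\{u_j=e\text{ for }j>g\}.
\]
Let $i,i'$ be their inclusions and $\pi,\pi'$ their projections to $R_g$. These maps are equivariant and intertwine $\mu_h$ and $\mu_g$. Hence they induce maps from two copies $Z_C,Z_{C'}$ of $Z_g\times G^s$ to $Z_h$ and to $Z_g$. Since $e$ is a regular value of $\Phi\cdot\mu_g$, the submanifold $M\times C$ is transverse to $Z_h$.

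The coordinates $v_{g+1},\dots,v_h$ and an orientation of $G^s$ orient both the normal bundle of $C$ and the fibres of $\pi'$. We obtain a degree-preserving operator
\begin{equation}\label{e:T}
\cT=\pi'_!\,i'^*\,\phi^*\,i_!\,\pi^*\quad\text{on}\quad H^*_G(Z_g)=H^*(X_g).
\end{equation}

\begin{defn}
$\lambda(Y,K;M)=\sum_j(-1)^j\tr\bigl(\cT\mid H^j(X_g)\bigr)$.
\end{defn}

By Poincar\'e duality this is, up to sign, the intersection number of the two middle-dimensional cycles
\[
(\pi,i):Z_C/G\longrightarrow X_g\times X_h,\qquad
(\pi',\phi\, i'):Z_{C'}/G\longrightarrow X_g\times X_h .
\]
These are the Lagrangian correspondences of the two compression bodies; compare \cite{WW}. A common point comes from a point $m$, a representation of $\pi_1V$, and an element of $G_m$ conjugating the restrictions of that representation to the two ends. The group $\pi_1(Y\setminus K)$ is an HNN extension of $\pi_1V$ whose stable letter is a longitude. So $\lambda(Y,K;M)$ counts, modulo $G$, the pairs $(m,\rho)$ with $\rho:\pi_1(Y\setminus K)\to G$ and
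\begin{equation}\label{e:sol}
\Phi(m)\,\rho(\text{meridian})=e,\qquad \rho(\text{longitude})\cdot m=m .
\end{equation}
Theorems \ref{t:main} and \ref{t:mm} will show that, up to sign, it does not depend on our choices.

Formula (\ref{e:T}) also defines an operator $\cT_R$ on the ordinary cohomology $H^*(R_g)$. With $U(1)$ in place of $G$, it defines an operator $\cT_0$ on $H^*(U(1)^{2g})=\ext H_g$. For any degree-preserving operator $B$ on $\ext H_g$ put
\[
\Delta_B(t)=\sum_j(-1)^jt^{j-g}\tr\bigl(B\mid\ext^jH_g\bigr).
\]
If $s=0$ and $\phi$ acts on $H_g$ by $A$, then $\cT_0=\ext A$. In this case we write
\[
\Delta_\phi=\Delta_{\cT_0}=t^{-g}\det(1-tA).
\]
Let $\mathcal S$ be the closure of $\{\kappa\ext A:\kappa\in\CC,\ A\in Sp(2g,\CC)\}$.

\begin{lemma}[cf.\ \cite{FN1,Do}]\label{l:lin}
\begin{enumerate}
\item There is an isomorphism $H^*(R_g)\cong(\ext H_g)^{\otimes r}$ under which $\cT_R=\cT_0^{\otimes r}$ for all $(s,\phi)$.
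\item $\cT_0\in\mathcal S$.
\item $\Delta_{\cT_0}$ is the Alexander polynomial of $(Y,\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H_h=H_g\oplus\mathcal U\oplus\mathcal V$, where $\mathcal U$ and $\mathcal V$ are spanned by the $u_j$ and the $v_j$ with $j>g$. Put $\beta=v_{g+1}\wedge\dots\wedge v_h$. Then $\cT_0\omega$ is the coefficient of $\beta$ in $\phi(\omega\wedge\beta)$ modulo $\mathcal U$.

(1) The ring $H^*(G)$ is an exterior algebra on $r$ primitive classes, and a word map acts on primitive classes through its abelianization. So $\cT_R$ performs the operation just described in each of $r$ tensor factors. The signs from reordering the factors occur twice and cancel, because $\cT_0$ preserves degree.

(2) The formula for $\cT_0$ makes sense for all $\phi\in Sp(2h,\CC)$ and is polynomial in $\phi$. We may therefore assume that the $\mathcal V\to\mathcal V$ block of $\phi$ has determinant $\kappa\ne0$. For $x\in H_g$ there is then a unique $y\in\mathcal V$ with $\phi(x+y)\in H_g\oplus\mathcal U$. Let $Ax$ be the $H_g$ component of $\phi(x+y)$. The map $A$ is symplectic, because $\mathcal U$ and $\mathcal V$ are isotropic and orthogonal to $H_g$. Replacing each factor $x$ of $\omega$ by $x+y$ does not change $\omega\wedge\beta$. Hence $\cT_0=\kappa\ext A$.

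(3) The first homology of the infinite cyclic cover is presented by the map
\[
H_g\oplus\mathcal V\to H_h/\mathcal U,\qquad (x,y)\mapsto x-t\phi(x)+\phi(y),
\]
taken over $\ZZ[t^{\pm1}]$. If $\kappa\neq0$, its determinant is $\kappa\det(1-tA)=t^g\Delta_{\cT_0}$. By continuity the determinant is $t^g\Delta_{\cT_0}$ for all $\phi$.
\end{proof}

From now on we write
\begin{equation}\label{e:conway}
\Delta=\Delta_{\cT_0}=a_0+a_1z+\dots+a_gz^g,\qquad z=t-2+t^{-1}.
\end{equation}
Here $|a_0|$ is the order of the torsion of $H_1(Y;\ZZ)$ if $b_1(Y)=1$, and $a_0=0$ if $b_1(Y)\ge2$. The sign of $\Delta$ is fixed by the same handle decomposition that fixes the sign of $\lambda(Y,K;M)$.

\section{Reduction to mapping tori}

The main result of this section extends a theorem of Frohman and Nicas \cite{FN2}. For general $M$ the Atiyah--Bott classes are not available, and we use the following result in their place. Put
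\[
\widehat Z_g=\{(m,x,\gamma):\gamma\text{ is a path in $G$ from }\Phi(m)^{-1}\text{ to }\mu_g(x)\}.
\]
After left translation of $\gamma$, this is the pullback of the based path fibration by the moment map of $M\times R_g$. It contains $Z_g$ as the set of constant paths.

\begin{theorem}[Bott--Tolman--Weitsman \cite{BTW}]\label{t:btw}
The restriction map $H^*_G(\widehat Z_g)\to H^*_G(Z_g)$ is surjective.
\end{theorem}

\begin{proposition}\label{p:poly}
Fix $M$ and $g$.
\begin{enumerate}
\item There is a homogeneous polynomial $p$ of degree $r$ such that $\lambda(Y,K;M)=p(a_0,\dots,a_g)$ for all $(s,\phi)$.
\item The group $Z(G)^{2g}$, acting on $R_g$ by multiplication, acts trivially on $H^*(X_g)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider vector spaces equipped with one operator for each pair $(s,\phi)$. Call such a space \emph{standard} if it is a sum of finite-dimensional invariant subspaces whose composition factors all occur in $(H^*(R_g),\cT_R)$. Subquotients and finite extensions of finite-dimensional standard spaces are standard. We first show that $H^*(X_g)$ is standard.

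Let $F_g\to R_g$ be the pullback of the based path fibration by $\mu_g$. Its fibre is $\Omega G$. The pullbacks of $F_g$ and $F_h$ to $C$ coincide, and likewise for $C'$. So (\ref{e:T}) defines an operator on $H^*(F_g)$.

The ring $H^*(\Omega G)$ is generated by even classes which transgress to primitive classes of $G$, and $\mu_g^*$ annihilates primitive classes. Hence the Leray--Hirsch theorem applies over each of $R_g$, $R_h$, $C$ and $C'$. For any of these fibrations $F\to R$, put $N_j=H^*(R)\cdot H^{\le j}(F)$. Then
\[
N_j/N_{j-1}=H^*(R)\otimes H^j(\Omega G).
\]
Pullback maps preserve this filtration and act on the first factor only. The same holds for $i_!$ and $\pi'_!$ by the projection formula, because a Leray--Hirsch basis over the target pulls back to one over the source. So the operator acts on $N_j/N_{j-1}$ as $\cT_R\otimes1$, and $H^*(F_g)$ is standard.

In the same way (\ref{e:T}) defines an operator on $H^*_G(\widehat Z_g)$. Its five factors are defined fibrewise over the Borel construction $M_G$. It therefore acts on the Serre spectral sequence of $(\widehat Z_g)_G\to M_G$. This fibration has fibre $F_g$ and is pulled back from the simply connected space $G_G$. Thus
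\[
E_2=H^*_G(M)\otimes H^*(F_g),
\]
with the operator acting on the second factor. It follows that $H^*_G(\widehat Z_g)$ is standard. Restriction to $Z_g$ commutes with the operators, by the transversality noted in Section 2. By Theorem \ref{t:btw}, $H^*(X_g)$ is standard.

The finite group $Z(G)^{2g}$ acts on all these spaces and preserves the filtrations. It acts trivially on $H^*(R_g)$, hence on every graded piece. This proves (2).

By Lemma \ref{l:lin}(1) and the Jordan--H\"older theorem, there are subquotients $E$ of $(\ext H_g)^{\otimes r}$ and integers $n_E$, independent of $(s,\phi)$, such that
\[
\lambda(Y,K;M)=f(\cT_0),\qquad f(B)=\sum_En_E\tr(B^{\otimes r}\mid E).
\]
The subspaces defining $E$ are invariant under $Sp(2g,\ZZ)$, as we see by taking $s=0$. They are therefore invariant under $Sp(2g,\CC)$, and so under $B^{\otimes r}$ for all $B\in\mathcal S$. Thus $f$ is a continuous function on $\mathcal S$.

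Let $A\in Sp(2g,\CC)$ have eigenvalues $x_j^{\pm1}$, and put $\sigma_j=2-x_j-x_j^{-1}$. The weights of $(\ext H_g)^{\otimes r}$ lie in $[-r,r]^g$. So $f(\ext A)$ is a symmetric polynomial of degree at most $r$ in each $\sigma_j$. It is therefore a polynomial of total degree at most $r$ in their elementary symmetric functions. Moreover
\[
\Delta_{\kappa\wedge A}=\kappa\prod_j(z+\sigma_j),\qquad f(\kappa\ext A)=\kappa^rf(\ext A).
\]
Hence on a dense subset of $\mathcal S$ the function $f(B)$ is a homogeneous polynomial of degree $r$ in the coefficients of $\Delta_B$. By continuity this holds on all of $\mathcal S$, and Lemma \ref{l:lin}(2) gives (1).
\end{proof}

\begin{remark}\label{r:dense}
The polynomials $\Delta_\phi$ for $\phi\in\Gamma_g$ are Zariski dense among the monic polynomials of degree $g$ in $z$. So a homogeneous polynomial in $a_0,\dots,a_g$ is determined by its values on them. In particular $p$ is determined by the numbers $\Lef(\phi,X_g)$.
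\end{remark}

\section{Conjugacy classes}

Let $\xi$ lie in the open fundamental alcove, with $c=\exp\xi$ generic. We compute $\Lef(\phi,\mu_g^{-1}(c)/T)$. As in \cite{Fr}, we take traces in the Atiyah--Bott recursion. We then solve the recursion by the method of Laumon and Rapoport \cite{LR}.

Let $P$ be a parabolic subgroup of $G_\CC$ containing $T$, with Levi factor $L_P\supset T$. We use the following notation.
\begin{itemize}
\item $U_P$ is the set of roots of the unipotent radical of $P$, and $2\rho_P$ is their sum.
\item $m_P$ is the number of $\alpha\in U_P$ with $\alpha(\xi)>0$.
\item For a choice of simple roots making $P$ standard, $\Pi_P$ is the set of simple roots lying in $U_P$. For $\alpha\in\Pi_P$, $\varpi_\alpha$ is the fundamental weight and $n_\alpha=\langle2\rho_P,\alpha^\vee\rangle>0$.
\item $d_1,\dots,d_r$ are the degrees of the basic invariant polynomials of $L_P$. Exactly $|\Pi_P|$ of them equal $1$.
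\end{itemize}
The weights $\varpi_\alpha$ identify $\pi_1(L_P)$ with $\ZZ^{\Pi_P}$. For $\Delta\in\CC[z]$ put
\[
S_P(t)=\frac{\prod_{i=1}^r\Delta(t^{2d_i-1})}{(1-t^2)^r\prod_{d_i>1}(1-t^{2d_i-2})}.
\]

Fix a pointed curve of genus $g$. For $\nu\in\pi_1(L_P)$, let $\mathcal B_{P,\nu}$ be the stack of $L_P$-bundles of type $\nu$ with a Borel reduction at the point. Let $\mathcal B^{ss}_{P,\nu}$ be its semistable part for the parabolic weight $\xi$.

\begin{theorem}[Atiyah--Bott \cite{AB}; for parabolic bundles see \cite{TW}]\label{t:ab}
\begin{enumerate}
\item The coarse moduli space of $\mathcal B^{ss}_{G,0}$ is homeomorphic to $\mu_g^{-1}(c)/T$.
\item $H^*(\mathcal B_{P,\nu})$ is freely generated by $r$ classes of degree $2$, a copy of $H_g$ in each degree $2d_i-1$, and one class in each degree $2d_i-2>0$.
\item $\mathcal B_{Q,\nu'}$ has a perfect stratification. Its strata are indexed by the pairs $(P,\nu)$ with $P\subset Q$ and $\nu\mapsto\nu'$, such that the projection of $\nu-\xi$ to the Lie algebra of the centre of $L_P$ is positive on $U_P\setminus U_Q$. The stratum has the cohomology of $\mathcal B^{ss}_{P,\nu}$ and complex codimension $D_{P,\nu}-D_{Q,\nu'}$, where
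\[
D_{P,\nu}=g|U_P|+\langle2\rho_P,\nu\rangle-m_P .
\]
\end{enumerate}
\end{theorem}

The codimension is the Riemann--Roch number $(g-1)|U_P|+\langle2\rho_P,\nu\rangle$ plus the codimension $|U_P|-m_P$ of a Schubert cell. Perfection follows from the criterion of \cite{AB}, since the connected centre of $L_P$ fixes no normal vector. A change of sign convention replaces $c$ by $c^{-1}$. This is harmless, because $G$ has an automorphism inverting $T$.

\begin{proposition}\label{p:class}
For every $\Delta\in\CC[z]$ the limit
\begin{equation}\label{e:Psi}
\Psi_G(c;\Delta)=\lim_{t\to1}\ \sum_{P\supset T}(-1)^{|\Pi_P|}\,S_P(t)\,t^{-2m_P}
\prod_{\alpha\in\Pi_P}\frac{t^{2n_\alpha(\lfloor\varpi_\alpha(\xi)\rfloor+1)}}{1-t^{2n_\alpha}}
\end{equation}
exists. For $\phi\in\Gamma_g$ we have $\Lef(\phi,\mu_g^{-1}(c)/T)=\Psi_G(c;\Delta_\phi)$.
\end{proposition}

\begin{proof}
The constructions in Theorem \ref{t:ab} are natural in the curve. Apply them to a family of curves with monodromy $\phi$, and attach to each stack the series $\sum_j(-t)^j\tr(\phi\mid H^j)$. Write $B_Q$ for the series of $\mathcal B_{Q,\nu'}$ and $B^{ss}_{P,\nu}$ for that of $\mathcal B^{ss}_{P,\nu}$. Take $\Delta=\Delta_\phi$. Since $\sum_i(2d_i-1)=\dim L_Q$, part (2) gives $B_Q=t^{g\dim L_Q}S_Q(t)$. Part (3) gives
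\[
t^{2D_{Q,\nu'}}B_Q=\sum_{P\subset Q}\ \sum_{\nu\mapsto\nu'}\tau_P^Q(\nu-\xi)\,t^{2D_{P,\nu}}B^{ss}_{P,\nu},
\]
where $\tau_P^Q$ is the characteristic function of the positivity condition.

Let $\hat\tau_Q$ be the characteristic function of the set where $\varpi_\alpha>0$ for all $\alpha\in\Pi_Q$. Langlands' lemma (see \cite{LR}) states that
\[
\sum_{Q\supset P}(-1)^{|\Pi_Q|}\tau_P^Q\,\hat\tau_Q
\]
equals $1$ for $P=G_\CC$ and $0$ otherwise. Multiply the recursion by $(-1)^{|\Pi_Q|}\hat\tau_Q(\nu'-\xi)$ and sum over $(Q,\nu')$. The sums converge as Laurent series in $t$, because $n_\alpha>0$. We obtain
\[
B^{ss}_{G,0}=\sum_Q(-1)^{|\Pi_Q|}B_Q\sum_{\nu'}\hat\tau_Q(\nu'-\xi)\,t^{2D_{Q,\nu'}} .
\]
The inner sum is a product of geometric series, and $\dim L_Q+2|U_Q|=\dim G$. So the right side is $t^{g\dim G}$ times the sum in (\ref{e:Psi}). The left side is a polynomial in $t$, whose value at $t=1$ is the required Lefschetz number.

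For general $\Delta$, the polar coefficients at $t=1$ of the sum in (\ref{e:Psi}) are homogeneous polynomials in the $a_j$. They vanish on every $\Delta_\phi$, hence identically by Remark \ref{r:dense}.
\end{proof}

Now let $c\in T$ be generic but possibly not regular. It is a regular value of $\mu_g$. So the spaces $\mu_g^{-1}(c')/T$, for $c'\in T$ near $c$, have the same cohomology, with the same actions of $\Gamma_g$ and $Z(G)^{2g}$. We define $\Psi_G(c;\Delta)$ by applying (\ref{e:Psi}) to a conjugate of a nearby regular $c'$. Then Proposition \ref{p:class} holds for all generic $c\in T$. By Proposition \ref{p:poly}(2), applied to a conjugacy class, $Z(G)^{2g}$ acts trivially on $H^*(\mu_g^{-1}(c)/T)$. For the trivial group we put $\Psi=1$.

\section{The formula for quasi-Hamiltonian spaces}

For $c\in T$, let $\delta(c)$ be the least rank of $L'$ among the Levi subgroups $L\supset T$ with $c\in L'$. If $L'$ attains this minimum, then $c$ is generic in $L'$. For $k\le\delta(c)$ define
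\begin{equation}\label{e:ell}
\ell_k(c;\Delta)=\sum_{\substack{L\supset T,\ c\in L'\\ \operatorname{rank}L'=k}}\Psi_{L'}(c;\Delta).
\end{equation}
This is zero for $k<\delta(c)$. We extend $\delta$ and $\ell_k$ to $G$ by conjugation invariance. Both are unchanged when $c$ is replaced by $c^{-1}$.

\begin{lemma}\label{l:fibre}
Let $g\ge1$, and let $S\subset G_c$ be a closed abelian subgroup of dimension $k$ acting locally freely on $\mu_g^{-1}(c)$. Then $k\le\delta(c)$, and for $\phi\in\Gamma_g$
\[
\Lef(\phi,\mu_g^{-1}(c)/S)=\Delta_\phi(1)^{r-k}\,\ell_k(c;\Delta_\phi).
\]
\end{lemma}

\begin{proof}
Put $N=\mu_g^{-1}(c)$. Since $S$ is abelian and $G_c$ is connected, the finite group $S/S^0$ acts trivially on $H^*(BS^0)\otimes H^*(N)$. Hence it acts trivially on $H^*_{S^0}(N)=H^*(N/S^0)$. So we may assume that $S$ is a torus and, after conjugating, that $S\subset T$ and $c\in T$.

Let $L\supset T$ be a Levi subgroup with connected centre $Z_L$, and put $N_L=N\cap L^{2g}$. This set is nonempty exactly when $c\in L'$. In that case $Z_L\cap S$ is finite, since $Z_L$ fixes $N_L$. Thus $\operatorname{rank}L'\ge k$, which proves $k\le\delta(c)$.

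The orbit $Sx$ is a fixed point of $T$ on $N/S$ exactly when $\dim T_x=r-k$. This happens exactly when $x\in N_L$ for some $L$ with $\operatorname{rank}L'=k$. In that case $Z_L=T_x^0$, so $L$ is unique. Also $T=SZ_L$. By (\ref{e:loc}),
\[
\Lef(\phi,N/S)=\sum_L\Lef(\phi,N_L/T),
\]
where $L$ runs over the subgroups in (\ref{e:ell}).

Let $T'=T\cap L'$ and $J=Z_L\cap L'$. Then
\[
N_L/T=\Bigl(Z_L^{2g}\times\bigl(N\cap L'^{\,2g}\bigr)/T'\Bigr)\big/J^{2g}.
\]
The finite group $J^{2g}$ acts trivially on the cohomology of both factors; for the second factor this was noted at the end of Section 4. The Lefschetz numbers of $\phi$ on the two factors are $\Delta_\phi(1)^{r-k}$ and $\Psi_{L'}(c;\Delta_\phi)$.
\end{proof}

Let $M_k\subset M$ be the set of points whose stabilizer in $T$ has dimension $k$.

\begin{theorem}\label{t:main}
Let $M$ be a compact admissible quasi-Hamiltonian $G$-space whose action and moment map are real analytic. Let $\Delta$ be the Alexander polynomial \textup{(\ref{e:conway})}. Then
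\begin{equation}\label{e:main}
\lambda(Y,K;M)=\frac1{|W|}\sum_{k=0}^r\Delta(1)^{r-k}\int_{M_k/T}\ell_k(\Phi(m);\Delta)\,d\chi(m),
\end{equation}
where $\ell_k$ is given by \textup{(\ref{e:ell})} and \textup{(\ref{e:Psi})}. If the data are only smooth, \textup{(\ref{e:main})} holds with $\Phi$ replaced by any sufficiently $C^1$-close equivariant analytic map.
\end{theorem}

\begin{proof}
Both sides are homogeneous polynomials of degree $r$ in $a_0,\dots,a_g$, the left side by Proposition \ref{p:poly}. By Remark \ref{r:dense} it suffices to show that $\Lef(\phi,X_g)$ equals the right side when $\Delta=\Delta_\phi$.

The ring $H^*_T(Z_g)$ is a free $H_G^*(Z_g)$-module on $|W|$ classes of even degree coming from $H^*(BT)$. Therefore
\[
|W|\,\Lef(\phi,X_g)=\Lef(\phi,Z_g/T).
\]
The map $\phi$ preserves the fibres of $Z_g/T\to M/T$. The fibre over the orbit of $m$ is $\mu_g^{-1}(\Phi(m)^{-1})/T_m$, and the action of $T_m$ here is locally free by admissibility. Now (\ref{e:fubini}) and Lemma \ref{l:fibre} give the formula.

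In the smooth case, $M$ has an analytic structure for which the action is analytic \cite{MS}. Embed $G$ equivariantly in a representation space. Approximate $\Phi$ by an analytic map into that space, average over $G$, and apply the nearest point projection to $G$. This gives an equivariant analytic approximation. If it is close enough in $C^1$, then along a short homotopy to $\Phi$ the value $e$ stays regular and the action on $Z_g$ stays locally free. So $\Lef(\phi,X_g)$ is unchanged. The computation of this number above did not use the two-form, and it applies to the new map.
\end{proof}

\begin{remark}\label{r:order}
Each denominator in (\ref{e:Psi}) vanishes to order exactly $2r$ at $t=1$. Hence only the monomials $a_{j_1}\cdots a_{j_r}$ with $j_1+\dots+j_r\le r$ occur in (\ref{e:main}).
\end{remark}

\section{Mari\~no--Moore}

When $b_1(Y)\ge2$ we have $a_0=0$, and the coefficient $a_1=\frac12\Delta''(1)$ is Lescop's invariant up to sign, for any choice of $\theta$ \cite{Le,Po}. To evaluate (\ref{e:main}) in this case we need one Euler characteristic.

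\begin{lemma}\label{l:torus}
If $c\in T$ is generic, then $\chi(\mu_1^{-1}(c)/T)=|W|$.
\end{lemma}

\begin{proof}
Write the equation $[u,v]=c$ as $vu^{-1}v^{-1}=u^{-1}c$. We apply (\ref{e:fubini}) to the map sending $(u,v)$ to the $T$-conjugacy class of $u$.

A nonempty fibre is the quotient of a coset $vG_u$ by $S=T\cap G_u$. If we identify the coset with $G_u$, then $S$ acts by left and right translations, and the action is locally free. The group $G_u$ is connected of rank $r$. Let $W_u$ be its Weyl group and $e_1,\dots,e_r$ the degrees of its basic invariants.

The cohomology of the fibre is computed by a Koszul complex
\[
H^*(BS)\otimes\ext(y_1,\dots,y_r),
\]
in which $dy_i$ is a polynomial of degree $e_i$ \cite{Es}. Give $y_i$ weight $e_i$ and each polynomial generator weight $1$. The differential preserves weight and the cohomology is finite-dimensional. So the Euler characteristic of the fibre is
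\[
\lim_{q\to1}\frac{\prod_i(1-q^{e_i})}{(1-q)^{\dim S}} .
\]
This is zero unless $S=T$, that is, unless $u\in T$. In that case it equals $\prod e_i=|W_u|$.

For $u\in T$ the fibre is nonempty exactly when $u\,w(u)^{-1}=c$ for some $w\in W$, and there are then $|W_u|$ such elements $w$. Therefore
\[
\chi(\mu_1^{-1}(c)/T)=\sum_{w\in W}\chi\{u\in T:u\,w(u)^{-1}=c\}.
\]
If $w$ fixes a nonzero vector, the set on the right is a finite union of tori of positive dimension, possibly empty. Otherwise it has $\det(1-w)$ points. So the sum equals
\[
\sum_w\det(1-w)=|W|\sum_j(-1)^j\dim(\ext^j\liet)^W=|W|,
\]
since a Weyl group of a semisimple group has no invariants in $\ext^j\liet$ for $j>0$.
\end{proof}

\begin{theorem}\label{t:mm}
Let $M$ be any compact admissible quasi-Hamiltonian $G$-space. If $b_1(Y)\ge2$, then
\[
\lambda(Y,K;M)=\chi(M)\,a_1^{\,r}=\pm\chi(M)\,\lambda_L(Y)^r .
\]
\end{theorem}

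\begin{proof}
Since $\Delta(1)=0$, only $M_r=M^T$ contributes to (\ref{e:main}), and there $\ell_r=\Psi_G$. We have $\Delta(t)=a_1(t-1)^2+O((t-1)^3)$, so each summand of (\ref{e:Psi}) has a limit. This gives $\Psi_G(c;\Delta)=\varepsilon_G\,a_1^r$, where
\begin{equation}\label{e:eps}
\varepsilon_G=\sum_{P\supset T}(-1)^{|\Pi_P|}\prod_{d_i>1}\frac{(2d_i-1)^2}{4(d_i-1)}\prod_{\alpha\in\Pi_P}\frac1{4n_\alpha}
\end{equation}
does not depend on $c$. To find $\varepsilon_G$, take $g=1$ and $\phi$ the identity, so that $\Delta_\phi=z$. Proposition \ref{p:class} and Lemma \ref{l:torus} give $\varepsilon_G=|W|$. Finally $\chi(M^T)=\chi(M)$.
\end{proof}

As a check, for $G_2$ the sum (\ref{e:eps}) is
\[
\frac94\cdot\frac{121}{20}-6\cdot\frac94\Bigl(\frac1{12}+\frac1{20}\Bigr)+\frac{12}{64}=12 .
\]

\section{Applications}

\begin{examp}
Let $G=SU(n)$, and let $M$ be a point mapping to a generator of the centre. The spaces $X_g$ are the moduli spaces of \cite{JK}. For $b_1(Y)\ge2$ we obtain $\pm\lambda_L(Y)^{n-1}$, the power predicted in \cite{MM}.
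\end{examp}

\begin{examp}
Let $M$ be a regular generic conjugacy class in any $G$. For $b_1(Y)\ge2$ we obtain $\pm|W|\lambda_L(Y)^r$. If $\lambda_L(Y)\neq0$, then (\ref{e:sol}) has solutions for every such class. By compactness, every element of $G$ is then the image of the meridian under some representation of $\pi_1(Y\setminus K)$.

For $G=Sp(2)$ the whole open alcove is generic. With $y=t^2+t^{-2}$, formula (\ref{e:Psi}) gives, for every $Y$,
\begin{align*}
\lambda(Y,K;M)&=\lim_{t\to1}\frac{\Delta(t^3)\Delta(t^7)-(2y+3)\Delta(t)\Delta(t^3)+2(y+1)\Delta(t)^2}{(1-t^2)^3(1-t^6)}\\
&=8a_1^2+2a_0a_1+40a_0a_2 .
\end{align*}
\end{examp}

\begin{examp}
Let $G=SU(2)$ and let $M$ be any admissible space. Here
\[
\ell_1=\lim_{t\to1}\frac{\Delta(t^3)-\Delta(t)}{(1-t^2)^2}=2a_1,
\]
and $\ell_0$ is the characteristic function of $e$. Thus
\[
\lambda(Y,K;M)=\chi\bigl(\Phi^{-1}(e)/G\bigr)\,a_0+\chi(M)\,a_1 .
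\]
\end{examp}

\begin{examp}
Take $Y$ to be the product of a surface and a circle, so that $\Delta=z^g$. Theorem \ref{t:mm} shows that every compact admissible quasi-Hamiltonian space satisfies $\chi(X_1)=\chi(M)$, and $\chi(X_g)=0$ for $g\ge2$.
\end{examp}

\begin{examp}
Woodward's $SU(3)$-space \cite[Example 7.3]{JS} has no $T$-fixed points. Neither does the admissible space $M$ obtained by fusing it with a suitable conjugacy class. The term $k=2$ of (\ref{e:main}) is then absent. So $\lambda(Y,K;M)$ vanishes for $b_1(Y)\ge2$, and for $b_1(Y)=1$ it is a linear combination of $a_0^2$ and $a_0a_1$.
\end{examp}

\end{document}
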